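\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{te}{Theorem}[section]
\newtheorem{lem}[te]{Lemma}
\newtheorem{pr}[te]{Proposition}
\newtheorem{co}[te]{Corollary}
\newtheorem{qu}[te]{Question}
\theoremstyle{remark}
\newtheorem{re}[te]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\fM{{\mathfrak M}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Restriction of Gauss sums]{On restriction of Gauss sums to convex and to monotone curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact order of growth of the $L^p$ restriction constant for weighted Gauss sums on curves of finite type with a critical point, for all $p\ge 2$. For monomial curves this removes the logarithmic and $N^\epsilon$ losses from estimates of Demeter. The result comes from an estimate valid for every convex curve, which shows that in $L^2$ constructive interference on one block of frequencies is always the worst case. We also prove the bound $N^{1/4+\epsilon}$ predicted by the periodic Schr\"odinger maximal conjecture when time is a monotone or a $C^2$ function of position.
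\end{abstract}

\maketitle

\section{Introduction}

The papers \cite{DL} and \cite{D1} ask how large a weighted Gauss sum can be on a curve. Let $e(z)=e^{2\pi iz}$, let $I$ be an interval of length at most $2$, and let $\phi:I\to\R$ be measurable. For $N\ge2$ and $2\le p<\infty$, denote by $\cB_{N,p}(\phi)$ the best constant in
$$\Big\|\sum_{n=-N}^Na_ne(nx-n^2\phi(x))\Big\|_{L^p(I)}\le \cB_{N,p}(\phi)\|a\|_2 .$$
Demeter and Langowski \cite{DL} proved that $\cB_{N,2}(\phi)\lesssim 1$ when the curvature is bounded away from zero. Demeter then showed that a single flat point can produce power growth.

\begin{te}[\cite{D1}]\label{old}
For $k\ge3$ and $I=(-1,1)$,
$$N^{\frac{k-2}{6(k-1)}}\lesssim\cB_{N,2}(x^k)\lesssim N^{\frac{k-2}{6(k-1)}}(\log N)^{O(1)}.$$
\end{te}

The same paper determines $\cB_{N,p}(x^k)$ up to a factor $N^\epsilon$. It suggests that the upper bound in Theorem \ref{old} extends to curves of finite type, and checks this for $k=3$. We prove this extension for all $k$ and $p$, with no loss.

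\begin{te}\label{finite}
Let $k\ge2$ and $\phi\in C^k[-1,1]$. Assume that $\phi',\ldots,\phi^{(k)}$ have no common zero, while $\phi',\ldots,\phi^{(k-1)}$ do have one. Then, with constants depending only on $\phi$ and $p$,
$$\cB_{N,p}(\phi)\sim\begin{cases}N^{\frac{2k-1}{6(k-1)}-\frac{k+1}{3p(k-1)}},&2\le p\le4,\\ N^{\frac12-\frac1p},&p\ge4.\end{cases}$$
In particular, $\cB_{N,2}(x^k)\sim N^{\frac{k-2}{6(k-1)}}$.
\end{te}

Behind this is a result that assumes neither smoothness nor finite type. Let $B\subset[-N,N]$ be a block of $|B|$ consecutive integers and let $J\subset I$ be an interval. We call the pair $(B,J)$ \emph{coherent} if
$$\osc_{x\in J}\,(x-2n\phi(x))\le\frac1{|B|}\quad\text{for each }n\in B,$$
where $\osc=\sup-\inf$. This is the situation in which the frequencies in $B$ can interfere constructively throughout $J$. Put
$$\cC_{N,p}(\phi)=\sup\{|B|^{1/2}|J|^{1/p}:\ (B,J)\text{ is coherent}\}.$$

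\begin{te}\label{convex}
Let $\phi$ be convex or concave on $I$. Then, with constants depending only on $p$,
$$\cC_{N,p}(\phi)\lesssim\cB_{N,p}(\phi)\lesssim\cC_{N,p}(\phi)+N^{\frac12-\frac1p}.$$
For $p\ge4$ we have $\cB_{N,p}(\phi)\lesssim N^{\frac12-\frac1p}$.
\end{te}

If $|I|\ge1$, the block $B=\{0\}$ gives $\cC_{N,2}\ge1$. So $\cB_{N,2}(\phi)\sim\cC_{N,2}(\phi)$ for all convex curves, with absolute constants. In Section \ref{s5} we deduce that the same formula holds for each $C^\infty$ curve, up to $N^\epsilon$.

Corollary \ref{curv} explains the exponent in Theorem \ref{old}. What matters is the curvature at the points where the slope is about $1/N$, raised to the power $-1/6$. This $1/6$ is familiar from trace and eigenfunction estimates, see \cite{T} and \cite{BGT}. Curves parametrized by time, along which there is no growth at all, are studied in \cite{HJWW}.

The lower bounds in Section \ref{s2} use the construction from \cite{D1}. The upper bound in Section \ref{s3} is proved differently. We make a Whitney decomposition around the frequency that is tangent to the curve, and apply Hilbert's inequality to each piece. No stationary phase expansion is needed.
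\smallskip

One may also ask for a bound that holds for all curves at once. The periodic Schr\"odinger maximal conjecture, in the $L^4$ form discussed in \cite{D2} and \cite{D3}, predicts that $\cB_{N,4}(\phi)\lesssim_\epsilon N^{1/4+\epsilon}$ uniformly over measurable $\phi:[0,1]\to[0,1]$. Barron \cite{Ba} settled the case of constant coefficients. For general coefficients, Moyua and Vega \cite{MoV} obtained the exponent $1/3$, and Demeter \cite{D3} recently lowered it to $5/16$. We reach $1/4$ for two large classes of curves.

\begin{te}\label{rough}
Let $I=[0,1]$.

(a) If $\phi:[0,1]\to[0,1]$ is monotone, then $\cB_{N,4}(\phi)\lesssim_\epsilon N^{\frac14+\epsilon}$, uniformly in $\phi$.

(b) If $\phi$ is absolutely continuous and $\phi'$ has total variation $\mathcal V<\infty$, then
$$\cB_{N,4}(\phi)\lesssim(1+\mathcal V)^{\frac14}N^{\frac14}(\log N)^{\frac12}.$$
\end{te}

Part (a) requires no continuity, and part (b) covers all $C^2$ curves. The exponent $1/4$ is optimal even in $L^2$ and for one fixed smooth curve, see Remark \ref{sharp}. The proof is in Section \ref{s4}. We do not prove the conjecture for arbitrary measurable $\phi$, where $5/16$ remains the best exponent we know of.

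\section{Lower bounds}\label{s2}

We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ if also $B\lesssim A$. The constant $C$ may depend on $p$. It depends on $\phi$ only when we discuss one fixed smooth curve. The distance from $z$ to $\Z$ is $\|z\|$, and \emph{dyadic} numbers are $1,2,4,\ldots$. We abbreviate
$$e_n(x)=e(nx-n^2\phi(x)),\qquad S=\sum_{|n|\le N}a_ne_n .$$

\begin{pr}\label{low}
For each $\phi$ we have $\cB_{N,p}(\phi)\gtrsim\cC_{N,p}(\phi)$.
\end{pr}
\begin{proof}
Let $(B,J)$ be coherent and let $B'\subset B$ be a block with $\lceil|B|/10\rceil$ elements. Fix $y\in J$ and $m\in B'$. Take $a_n=\overline{e_n(y)}$ on $B'$ and $a_n=0$ elsewhere. For $x\in J$, the phases of $a_ne_n(x)$ and $a_me_m(x)$ differ by
$$(n-m)\big[x-y-(n+m)(\phi(x)-\phi(y))\big].$$
The bracket is the average of two numbers of modulus at most $1/|B|$, and $|n-m|\le|B|/10$. Hence $|S|\ge|B'|\cos(\pi/5)$ on $J$, while $\|a\|_2=|B'|^{1/2}$.
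\end{proof}

\begin{lem}\label{pairs}
Let $\phi$ be $C^2$ on the compact interval $I$.

(i) If $\phi'$ has a zero, then $\cC_{N,p}(\phi)\gtrsim_\phi N^{\frac12-\frac1p}$.

(ii) Let $N^{-3}\le\kappa\le1$ and let $n_0$ be an integer with $N/4\le|n_0|\le N/2$. Suppose $J\subset I$ is an interval of length $\frac15N^{-1}\kappa^{-2/3}$ on which $|\phi''|\le\kappa$, and that $2n_0\phi'$ takes the value $1$ on $J$. Then
$$\cC_{N,p}(\phi)\gtrsim(N\kappa^{1/3})^{1/2}(N\kappa^{2/3})^{-1/p}.$$
\end{lem}
\begin{proof}
For (i), let $J$ have length $c/N$ and contain the zero. If $c=c(\phi)$ is small, then $|1-2n\phi'|\le2$ on $J$ for all $|n|\le N$, and $([-N,N]\cap\Z,J)$ is coherent.

For (ii), let $B=\{n:|n-n_0|\le\frac15N\kappa^{1/3}\}$. Then $\frac15N\kappa^{1/3}\le|B|\le3N\kappa^{1/3}$. For $n\in B$ and $x\in J$,
$$|1-2n\phi'(x)|\le\frac{|n-n_0|}{|n_0|}+2N\kappa|J|\le\frac65\kappa^{1/3}.$$
Thus $|B|\osc_J(x-2n\phi(x))\le18/25$, and $(B,J)$ is coherent.
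\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{finite}]
We may assume $N$ is large. Part (i) of the lemma handles the cases $p\ge4$ and $k=2$. Let $k\ge3$, and let $x_0$ be a common zero of $\phi',\ldots,\phi^{(k-1)}$. Then $\phi'(x_0+h)=(c+o(1))h^{k-1}$ with $c\ne0$, and $|\phi''(x_0+h)|\lesssim|h|^{k-2}$.

For a suitable sign of $n_0$, the equation $2n_0\phi'(x)=1$ therefore has a solution at distance $\sim N^{-\frac1{k-1}}$ from $x_0$. Apply (ii) with $\kappa=CN^{-\frac{k-2}{k-1}}$ for a large $C$. This is allowed because $|J|\sim N^{-\frac{k+1}{3(k-1)}}$ is much smaller than that distance. The resulting exponent is the one in the theorem.
\end{proof}

\section{Upper bounds for convex curves}\label{s3}

We prove the upper bounds in Theorem \ref{convex}. Complex conjugation replaces $(n,\phi)$ with $(-n,-\phi)$, so we may assume $\phi$ is convex. The reflection $x\mapsto-x$ exchanges positive and negative frequencies. Neither operation changes $\cC_{N,p}$, and the term $n=0$ is harmless. So we may assume that $a$ is supported on $[1,N]$. By exhaustion, we may also assume that $I$ is compact and lies in the interior of the domain of $\phi$. Then $\phi$ is Lipschitz, and its right derivative $\phi'$ is nondecreasing.

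The first lemma treats frequencies that are transverse to the curve. The use of Hilbert's inequality for mean values follows \cite{MV}.

\begin{lem}[Transverse regime]\label{trans}
Let $V\ge1$, $\theta>0$, let $B\subset[V,2V)$ be a set of integers, and let $J\subset I$ be an interval. Assume that $1-2n\phi'(x)\ge\theta$ for all $(n,x)\in B\times J$, or that $1-2n\phi'(x)\le-\theta$ for all $(n,x)\in B\times J$. Then
$$\int_J\Big|\sum_{n\in B}a_ne_n\Big|^2\lesssim(|J|+\theta^{-1})\sum_{n\in B}|a_n|^2.$$
\end{lem}
\begin{proof}
The diagonal terms account for $|J|$. Consider the first case, and let $s_0=\sup_J\phi'$. For $s\le s_0$ and $n\in B$,
$$\gamma_n(s):=\frac12-ns\ \ge\ \frac\theta2+V(s_0-s)=:\gamma(s).$$
Let $n\ne m$ and $F=e_n\overline{e_m}$. For almost every $x\in J$,
$$F(x)=\frac{F'(x)}{2\pi i(n-m)(1-(n+m)\phi'(x))}=\frac{F'(x)}{2\pi i(n-m)}\int_{-\infty}^{\phi'(x)}\frac{(n+m)\,ds}{(\gamma_n(s)+\gamma_m(s))^2}.$$
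By convexity, $\{x\in J:\phi'(x)>s\}$ is an interval. Its endpoints $\alpha(s)\le\beta(s)$ do not depend on $n,m$. Fubini's theorem gives
\begin{equation}\label{fub}
\int_Je_n\overline{e_m}=\frac1{2\pi i}\int_{-\infty}^{s_0}\frac{n+m}{n-m}\cdot\frac{(e_n\overline{e_m})(\beta(s))-(e_n\overline{e_m})(\alpha(s))}{(\gamma_n(s)+\gamma_m(s))^2}\,ds .
\end{equation}
We separate the variables by writing $(\gamma_n+\gamma_m)^{-2}=\int_0^\infty re^{-r\gamma_n}e^{-r\gamma_m}dr$ and splitting $n+m$ into its two terms. Lemma \ref{hilb} then shows that for each sequence $b$ supported on $B$,
$$\Big|\sum_{n\ne m}\frac{n+m}{n-m}\cdot\frac{b_n\overline{b_m}}{(\gamma_n+\gamma_m)^2}\Big|\lesssim V\|b\|_2^2\int_0^\infty re^{-2r\gamma}dr\lesssim\frac{V}{\gamma^2}\|b\|_2^2 .$$
Multiply \eqref{fub} by $a_n\overline{a_m}$, sum over $n\ne m$, and use this bound with $b_n=a_ne_n(\alpha(s))$ and $b_n=a_ne_n(\beta(s))$. We conclude by noting that $\int_{-\infty}^{s_0}V\gamma(s)^{-2}ds=2/\theta$.

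In the second case the same proof applies with $s_0=\inf_J\phi'$ and $\gamma_n(s)=ns-\frac12$, integrating over $s>\phi'(x)$.
\end{proof}

For dyadic $V\le N$ let $B_V=\Z\cap[V,2V)\cap[1,N]$. Let $a_V$ be the restriction of $a$ to $B_V$, and let $S_V=\sum_{n\in B_V}a_ne_n$. We split $I$ into the three intervals
$$I_V^-=\Big\{\phi'<\frac1{8V}\Big\},\qquad I_V^0=\Big\{\frac1{8V}\le\phi'\le\frac1V\Big\},\qquad I_V^+=\Big\{\phi'>\frac1V\Big\}.$$

\begin{pr}\label{nonres}
For each choice of sign and each $p\ge2$,
$$\Big\|\sum_VS_V1_{I_V^\pm}\Big\|_p\lesssim N^{\frac12-\frac1p}\|a\|_2.$$
\end{pr}
\begin{proof}
The sum is bounded pointwise by $N^{1/2}\|a\|_2$, so it is enough to treat $p=2$. Lemma \ref{trans} with $\theta=1/2$ gives $\|S_V1_{I_V^\pm}\|_2\lesssim\|a_V\|_2$. This controls the inner products of terms whose indices are within a factor of $2$.

Let $W\le V/4$, $n\in B_V$ and $m\in B_W$. On the interval $I_V^\pm\cap I_W^\pm$, the function $1-(n+m)\phi'$ is monotone, has constant sign, and has modulus at least $1/2$. Since $n-m\ge V/2$, Lemma \ref{tests}(i) shows that the integral of $e_n\overline{e_m}$ over this interval is $O(1/V)$. Therefore
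$$|\langle S_V1_{I_V^\pm},S_W1_{I_W^\pm}\rangle|\lesssim V^{-1}\|a_V\|_1\|a_W\|_1\le(W/V)^{1/2}\|a_V\|_2\|a_W\|_2 .$$
The sum of these bounds is $O(\|a\|_2^2)$.
\end{proof}

It remains to look at $I_V^0$, where tangencies occur.

\begin{pr}[Tangent regime]\label{res}
We have
$$\|S_V\|_{L^p(I_V^0)}\lesssim\|a_V\|_2\begin{cases}\cC_{N,p}(\phi)+V^{\frac12-\frac1p},&2\le p<4,\\ V^{\frac12-\frac1p},&p\ge4.\end{cases}$$
\end{pr}
\begin{proof}
For $p\ge4$ it suffices to treat $p=4$, and we use the argument of \cite{KPV}. If $x,y\in I_V^0$, then $|\phi(x)-\phi(y)|\sim|x-y|/V\lesssim1/V$. Lemma \ref{tests}(ii) gives
$$\Big|\sum_{n\in B_V}e_n(x)\overline{e_n(y)}\Big|\lesssim V^{1/2}|x-y|^{-1/2}.$$
By the Hardy--Littlewood--Sobolev inequality, this kernel maps $L^{4/3}$ to $L^4$ with norm $O(V^{1/2})$. The claim follows by $TT^*$.
\smallskip

Now let $2\le p<4$. For $x\in I_V^0$ define the tangent frequency
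$$v(x)=\frac1{2\phi'(x)}\in[V/2,4V].$$
It is monotone in $x$, and
\begin{equation}\label{v}
1-2n\phi'(x)=\frac{v(x)-n}{v(x)}.
\end{equation}
For dyadic $M$ let $\mathcal D_M$ be the family of intervals $[jM,(j+1)M)$, $j\in\Z$. Two members of $\mathcal D_M$ are \emph{neighbors} if they are equal or adjacent. They are \emph{cousins} if they are not neighbors but their parents in $\mathcal D_{2M}$ are. Each interval has three neighbors and three cousins. For $D\in\mathcal D_M$ put
$$J_D=\{x\in I_V^0:v(x)\in D\},\qquad S^D=\sum_{n\in D\cap B_V}a_ne_n .$$
For fixed $M$, the sets $J_D$ are disjoint intervals.
\smallskip

1. We first choose a stopping scale. Call a dyadic $M\le V$ \emph{good} if $|J_D|\le2V/M^2$ whenever $D\in\mathcal D_M$ has a neighbor that meets $B_V$. Clearly $M=1$ is good. Let $M_0$ be the largest good scale, and let
$$h(M)=V^{1/p}M^{\frac12-\frac2p}.$$
We claim that
\begin{equation}\label{stop}
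h(M_0)\lesssim\cC_{N,p}(\phi)+V^{\frac12-\frac1p}.
\end{equation}
This is clear if $M_0=V$. Otherwise $M=2M_0\le V$ is not good. So some $D\in\mathcal D_M$ has $|J_D|>2V/M^2$ and has a neighbor containing an integer $n_0\in B_V$.

Let $B\subset[1,N]$ be a block of $M$ integers containing $n_0$, and let $J\subset J_D$ be an interval of length $V/(6M^2)$. For $n\in B$ and $x\in J$ we have $|v(x)-n|\le3M$, hence $|1-2n\phi'(x)|\le6M/V$ by \eqref{v}. Thus $(B,J)$ is coherent, and $\cC_{N,p}(\phi)\ge|B|^{1/2}|J|^{1/p}\sim h(M_0)$.
\smallskip

2. Given two real numbers, either the intervals of $\mathcal D_{M_0}$ containing them are neighbors, or there is exactly one $M\ge M_0$ for which the intervals of $\mathcal D_M$ containing them are cousins. Applying this to $v(x)$ and $n$, we get
$$S_V1_{I_V^0}=\Sigma+\sum_{M\ge M_0}\Sigma_M,$$
where
$$\Sigma=\sum_{\substack{D,D'\in\mathcal D_{M_0}\\\text{neighbors}}}1_{J_D}S^{D'},\qquad\Sigma_M=\sum_{\substack{D,D'\in\mathcal D_M\\\text{cousins}}}1_{J_D}S^{D'}.$$
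Cousins are at distance at least $M$, so only $M\le4V$ contribute. By \eqref{v}, Lemma \ref{trans} applies to $D'\cap B_V$ and $J_D$ with $\theta=M/(4V)$. Summing over the pairs of cousins gives the first of the estimates
$$\|\Sigma_M\|_2^2\lesssim\frac VM\|a_V\|_2^2,\qquad\|\Sigma_M\|_\infty^2\lesssim M\|a_V\|_2^2 .$$
The second is Cauchy--Schwarz. Together they give $\|\Sigma_M\|_p\lesssim h(M)\|a_V\|_2$.

The function $\Sigma$ obeys the same estimates with $M=M_0$. Indeed, since $M_0$ is good, Cauchy--Schwarz shows that for neighbors $D,D'$,
$$\int_{J_D}|S^{D'}|^2\le\frac{2V}{M_0}\sum_{n\in D'\cap B_V}|a_n|^2.$$
Finally, $\sum_{M\ge M_0}h(M)\lesssim h(M_0)$ because $p<4$. We conclude using \eqref{stop}.
\end{proof}

Each $x$ belongs to at most four of the intervals $I_V^0$, and $\sum_V\|a_V\|_2^p\le\|a\|_2^p$. So Propositions \ref{low}, \ref{nonres} and \ref{res} prove Theorem \ref{convex}.
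\smallskip

We next bound $\cC_{N,2}$ in terms of curvature.

\begin{co}\label{curv}
Let $\phi\in C^2(I)$ be convex or concave, and let
$$\kappa_N=\inf\Big\{|\phi''(x)|:\ |\phi'(x)|\ge\frac1{4N}\Big\},$$
with $\inf\emptyset=\infty$. Then $\cB_{N,2}(\phi)\lesssim1+\kappa_N^{-1/6}$, with an absolute constant.
\end{co}
\begin{proof}
Let $(B,J)$ be coherent, with $A:=|B||J|\ge6$. In particular $|B|\ge3$. We must show that $A^3\lesssim1/\kappa_N$.

For each $n\in B$, the function $x-2n\phi(x)$ is convex or concave, and oscillates by at most $1/|B|$ on $J$. So on the middle third $J'$ of $J$,
\begin{equation}\label{mid}
|1-2n\phi'(x)|\le3/A\le1/2 .
\end{equation}
Fix $n\in B$. Then $|\phi'|\ge1/(4|n|)$ on $J'$, so $|\phi''|\ge\kappa_N$ there. Comparing \eqref{mid} at the two ends of $J'$ gives $|n|\kappa_N|J|\lesssim1/A$. Comparing it at the two ends of $B$ gives $|B|/|n|\lesssim1/A$. The product of these inequalities is $\kappa_NA\lesssim A^{-2}$.
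\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{finite}]
The zeros of $\phi'$ have finite order, so there are finitely many. Let $x_1$ be one of them, and let $\phi^{(j)}(x_1)$ be the first nonzero derivative, with $2\le j\le k$. On a small interval on either side of $x_1$, the sign of $\phi''$ is constant and $|\phi''|\sim|\phi'|^{\frac{j-2}{j-1}}$. On this interval $\kappa_N\gtrsim N^{-\frac{k-2}{k-1}}$. Corollary \ref{curv} gives the desired bound for $p=2$, Theorem \ref{convex} gives it for $p\ge4$, and H\"older's inequality gives it in between.

What remains of $[-1,1]$ is a finite union of intervals on which $|\phi'|\gtrsim1$. On each of them, one integration by parts gives
$$\Big|\int e_n\overline{e_m}\Big|\lesssim|n^2-m^2|^{-1}\le|n-m|^{-2}$$
for distinct $n,m$ of the same sign and of modulus at least $C(\phi)$. By Schur's test, the $L^2$ norm of $S$ on these intervals is $O(\|a\|_2)$. Hence its $L^p$ norm there is $O(N^{\frac12-\frac1p}\|a\|_2)$, which suffices.
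\end{proof}

\section{$L^4$ upper bounds without convexity}\label{s4}

We now prove Theorem \ref{rough}. As in \cite{Bo}, \cite{D2} and \cite{D3}, the $TT^*$ method reduces it to measuring the pairs of points whose difference lies on a major arc. We may assume $N\ge16$ is dyadic. For dyadic $Q\le Z\le N$ let
$$\eta=\frac Z{QN},\qquad\rho=\frac Z{QN^2},\qquad\text{so that}\quad Q^2\rho\le Q\eta=\frac ZN\le1 .$$
An \emph{arc} is an interval $[a/q-\rho,a/q+\rho]$ with $(a,q)=1$ and $Q\le q<2Q$. Let $\fM_{Q,Z}$ be the set of $(x,t)\in\R^2$ such that $t$ lies in an arc, with denominator $q$ say, and $x$ is within $\eta$ of $q^{-1}\Z$. This set is symmetric about the origin. We will use two simple facts.
\begin{itemize}
\item[(F1)] An interval of length $\tau$ meets $O(1+Q^2\tau)$ arcs. Indeed, the centers are $1/(4Q^2)$-separated and $Q^2\rho\le1$.
\item[(F2)] For fixed $q\in[Q,2Q)$ and $y\in\R$, the points of an interval $J$ that are within $\eta$ of $y+q^{-1}\Z$ have measure $O(\eta(1+Q|J|))$.
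\end{itemize}
For measurable $E,F\subset[0,1]$ let
$$\cG(E,F)=|\{(x,y)\in E\times F:\ (x-y,\phi(x)-\phi(y))\in\fM_{Q,Z}\}|.$$

\begin{pr}\label{count}
For all $Q,Z$ and $E$ we have
$$\cG(E,E)\lesssim A\frac ZN|E|,$$
where $A=C_\epsilon N^\epsilon$ in case (a) of Theorem \ref{rough}, and $A=1+\mathcal V$ in case (b).
\end{pr}

\begin{proof}[Proof of Theorem \ref{rough}, assuming Proposition \ref{count}]
Let $K$ be the kernel in Lemma \ref{kernel}, and let $\fM_Z=\bigcup_{Q\le Z}\fM_{Q,Z}$. That lemma implies
$$|K|\lesssim N^{1/2}+\sum_{Z\le N}NZ^{-1/2}1_{\fM_Z}.$$
Assume $\|a\|_2=1$ and let $E=\{|S|>\lambda\}$. Choose a unimodular $g$ with $gS=|S|$. By Cauchy--Schwarz,
$$\lambda^2|E|^2\le\sum_{|n|\le N}\Big|\int_Ege_n\Big|^2\lesssim\iint_{E\times E}|K(x-y,\phi(x)-\phi(y))|\,dxdy .$$
There are $O(\log N)$ values of $Q$. So Proposition \ref{count} gives
\begin{align*}
\lambda^2|E|^2&\lesssim N^{1/2}|E|^2+\sum_{Z}\min\big(NZ^{-1/2}|E|^2,\ A(\log N)Z^{1/2}|E|\big)\\
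&\lesssim(AN\log N)^{1/2}|E|^{3/2}.
\end{align*}
Thus $|E|\lesssim AN(\log N)\lambda^{-4}$. Since $|S|\lesssim N^{1/2}$, integrating over $1\le\lambda\lesssim N^{1/2}$ gives $\|S\|_4^4\lesssim AN(\log N)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count} in case (b)]
Fix $y$, and let $R$ be the set of $x$ for which $(x-y,\phi(x)-\phi(y))\in\fM_{Q,Z}$. It suffices to show that $|R|\lesssim(1+\mathcal V)Q\eta$.

Split $[0,1]$ into $Q$ intervals $\omega$ of length $1/Q$. Let $\sigma_\omega=\sup_\omega|\phi'|$ and $v_\omega=\osc_\omega\phi'$, so that $\sum_\omega v_\omega\le\mathcal V$. By (F1), the values of $\phi(x)-\phi(y)$ for $x\in\omega$ meet $O(1+Q\sigma_\omega)$ arcs.

If $\sigma_\omega\le2v_\omega+1/Q$, we apply (F2) to each of these arcs and get $|R\cap\omega|\lesssim\eta(1+Qv_\omega)$.

Otherwise $Q\sigma_\omega>1$, and on $\omega$ the derivative $\phi'$ has constant sign and modulus at least $\sigma_\omega/2$. Each arc then accounts for a set of $x\in\omega$ of measure $O(\rho/\sigma_\omega)$. Hence $|R\cap\omega|\lesssim Q\rho\le\eta$.

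Summing over $\omega$ finishes the proof.
\end{proof}

In case (a), the set $R$ can be much larger for an individual $y$, so we need to average. The last step below is Bourgain's argument with the Fej\'er kernel and the divisor bound \cite{Bo}. It is used in the $x$ variable in \cite{D3}. Monotonicity lets us use it in the $t$ variable.

\begin{proof}[Proof of Proposition \ref{count} in case (a)]
Note that $1/\rho$ is an integer, at most $N^2$. For $0\le s\le1/\rho$ define the fiber
$$X_s=\{x:\ s\rho\le\phi(x)<(s+1)\rho\}.$$
Since $\phi$ is monotone, the fibers are disjoint intervals. By (F1) and (F2), for each $y$,
\begin{equation}\label{fiber}
|\{x\in X_s:\ (x-y,\phi(x)-\phi(y))\in\fM_{Q,Z}\}|\lesssim\eta(1+Q|X_s|).
\end{equation}

1. Call a fiber \emph{long} if $|X_s|\ge1/Q$, and let $X$ be the union of the long fibers. Summing \eqref{fiber} over them gives $\cG(X,E)\lesssim Q\eta|E|$. The same holds for $\cG(E,X)$ by symmetry. As $Q\eta=Z/N$, we may assume from now on that $E$ avoids $X$.
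\smallskip

2. Let $E_s=E\cap X_s$ and $g_s=\min(|E_s|,(\eta|E_s|)^{1/2})$. Then
$$\sum_sg_s\le|E|,\qquad\sum_sg_s^2\le\eta|E|.$$
By \eqref{fiber} and symmetry,
$$\cG(E_s,E_{s'})\lesssim\min(|E_s||E_{s'}|,\ \eta|E_s|,\ \eta|E_{s'}|)\le g_sg_{s'} .$$
Moreover, $\cG(E_s,E_{s'})=0$ unless $\|q(s-s')\rho\|\le4Q\rho$ for some $q\in[Q,2Q)$.
\smallskip

3. Let $H=1/(16Q\rho)$, which is an integer. The function
$$\Phi(z)=\frac1H\sum_{|j|<H}\Big(1-\frac{|j|}H\Big)e(jz)$$
is nonnegative, and $\Phi(z)\gtrsim1$ for $\|z\|\le4Q\rho$. With $\widehat g(l)=\sum_sg_se(ls\rho)$ we find that
$$\cG(E,E)\lesssim\sum_{Q\le q<2Q}\sum_{s,s'}g_sg_{s'}\Phi(q(s-s')\rho)\lesssim Q\rho\sum_{Q\le q<2Q}\sum_{|j|<H}|\widehat g(qj)|^2 .$$
The terms with $j=0$ contribute at most $Q^2\rho|E|^2\le\frac ZN|E|$. For the other terms, $l=qj$ satisfies $0<|l|\le1/(8\rho)$, and each such $l$ arises $O_\epsilon(N^\epsilon)$ times. By Parseval's identity modulo $1/\rho$, their contribution is
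$$\lesssim_\epsilon Q\rho\cdot N^\epsilon\rho^{-1}\sum_sg_s^2\le N^\epsilon Q\eta|E|=N^\epsilon\frac ZN|E|.\qedhere$$
\end{proof}

\section{Related results and open questions}\label{s5}

If we allow an $N^\epsilon$ loss, convexity can be dropped from Theorem \ref{convex} for smooth curves.

\begin{te}\label{smooth}
Let $\phi\in C^\infty[-1,1]$. Assume that $p=2$, or that $\phi'$ has a zero. Then for each $\epsilon>0$,
$$\cC_{N,p}(\phi)\lesssim\cB_{N,p}(\phi)\lesssim_{\epsilon,\phi}N^\epsilon\,\cC_{N,p}(\phi).$$
If $\phi$ is real analytic on $[-1,1]$, the factor $N^\epsilon$ can be omitted.
\end{te}
\begin{proof}
In both cases $N^{\frac12-\frac1p}\lesssim\cC_{N,p}(\phi)$, by using $B=\{0\}$ or Lemma \ref{pairs}(i). An analytic $\phi$ is convex or concave on each of finitely many intervals, so Theorem \ref{convex} applies directly.

In general, let $N$ be large and split $[-1,1]$ into $O(N^\epsilon)$ intervals of length at most $N^{-\epsilon}$. On each of them, $\phi$ is within $N^{-3}$ of a Taylor polynomial $P$ of degree $O(1/\epsilon)$. Replacing $\phi$ with $P$ changes $S$ by $O(\|a\|_2)$ pointwise. We apply Theorem \ref{convex} on each of the $O(1/\epsilon)$ subintervals where $P$ is convex or concave.

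It remains to check that $\cC_{N,p}(P)\lesssim1+\cC_{N,p}(\phi)$. If $(B,J)$ is coherent for $P$, then $\osc_J(x-2n\phi(x))\le2/|B|$ for $n\in B$. So if $|B|\ge2$, any block of $\lfloor|B|/2\rfloor$ elements of $B$ forms with $J$ a coherent pair for $\phi$.
\end{proof}

Here is an example of infinite type. For $\phi(x)=e^{-1/x}$ on $(0,1/4)$ we have $\kappa_N\sim N^{-1}(\log N)^2$. Corollary \ref{curv} and Lemma \ref{pairs}(ii) give
$$\cB_{N,2}(e^{-1/x})\sim N^{1/6}(\log N)^{-1/3}.$$
Theorem \ref{finite} and this example might suggest that $N^{1/6}$ is the limit for smooth curves. It is not.

\begin{re}\label{sharp}
Let $N_j=2^{2^j}$ and $J_j=[4^{-j},2\cdot4^{-j}]$, for $j\ge1$. There is a convex increasing $\phi\in C^\infty[0,1]$ with $\phi(0)=0$, values in $[0,1]$, and $\phi'=1/(2N_j)$ on $J_j$. The block of $N_j^{1/2}$ integers ending at $N_j$ forms a coherent pair with $J_j$. Hence
$$\cB_{N_j,2}(\phi)\gtrsim N_j^{1/4}/\log N_j.$$
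So the exponent $1/4$ cannot be lowered in either part of Theorem \ref{rough}, even in $L^2$.
\end{re}

\begin{re}
Some loss is necessary in Theorem \ref{rough}(a). Let $c$ be small. The intervals $|x-b/q|\le c/N$, with $0<b<q\le cN^{1/2}$, $q$ odd and $(b,q)=1$, are disjoint. So there is a monotone $\phi$ equal to $b/q$ on each of them. Take $a_n=1$ for $1\le n\le N$. Complete Gauss sums to an odd modulus $q$ have size $q^{1/2}$, and summation by parts gives $|S|\gtrsim Nq^{-1/2}$ on such an interval. Summing over $b$ and $q$ gives $\cB_{N,4}(\phi)\gtrsim(N\log N)^{1/4}$.
\end{re}

Adding integers to the values of a step function can make it increasing, and does not change $S$. So the full maximal conjecture is the statement that Theorem \ref{rough}(a) stays true without the restriction on the range of $\phi$. Our proof breaks down when many points that are far apart in $x$ share the same time modulo $1$. This can already happen for Lipschitz curves.

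\begin{qu}
Is $\cB_{N,4}(\phi)\lesssim_\epsilon N^{\frac14+\epsilon}$ for each Lipschitz function $\phi$?
\end{qu}

The one case missing from Theorem \ref{smooth} is that of $p>2$ and curves with no critical point. For such curves $\cC_{N,4}(\phi)\sim1$, so for $p=4$ the following was already asked in \cite{D1}.

\begin{qu}
Does Theorem \ref{smooth} hold for $p>2$, with the factor $N^\epsilon$, when $\phi'$ has no zero?
\end{qu}

\section{Auxiliary results}

The first lemma is Hilbert's inequality, see \cite{MV}.

\begin{lem}\label{hilb}
For finitely supported sequences $b,c$ on $\Z$,
$$\Big|\sum_{n\ne m}\frac{b_n\overline{c_m}}{n-m}\Big|\le\pi\|b\|_2\|c\|_2 .$$
\end{lem}

The next two estimates are due to van der Corput, see \cite{GK}. The first follows by writing $e(f)=(e(f))'/(2\pi if')$ and using the second mean value theorem, so it needs no further smoothness.

\begin{lem}\label{tests}
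(i) Let $f$ be Lipschitz on an interval $J$. If $f'$ is monotone, has constant sign and satisfies $|f'|\ge\lambda>0$, then $|\int_Je(f)|\lesssim1/\lambda$.

(ii) If $B$ is a block of consecutive integers and $t\ne0$, then
$$\Big|\sum_{n\in B}e(nx-n^2t)\Big|\lesssim|B||t|^{1/2}+|t|^{-1/2}.$$
\end{lem}

We end with a form of the classical major arc estimate that carries no logarithm.

\begin{lem}\label{kernel}
Let $K(x,t)=\sum_{n\in\Z}e^{-\pi n^2/N^2}e(nx-n^2t)$. For each $t$ there are coprime integers $a,q$, with $1\le q\le N$, such that for all $x$,
$$|K(x,t)|\lesssim\frac N{(q+N\|qx\|+N^2|qt-a|)^{1/2}} .$$
\end{lem}
\begin{proof}
By Dirichlet's theorem we can choose $a,q$ with $|qt-a|\le1/N$. Let $\beta=t-a/q$. Poisson summation gives
$$K(x,t)=\frac1q\sum_{b\in\Z}\Big(\sum_{r\bmod q}e\Big(\frac{br-ar^2}q\Big)\Big)\int_\R e^{-\pi y^2/N^2}e\big(y(x-b/q)-\beta y^2\big)\,dy .$$
The complete Gauss sum has modulus at most $(2q)^{1/2}$. With $L=(1+4N^4\beta^2)^{1/2}$, the Gaussian integral has modulus
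$$NL^{-1/2}\exp\big(-\pi N^2(x-b/q)^2/L^2\big).$$
Put $Y=qL$. Then $Y\sim q+N^2|qt-a|$ and $Y\le3N$. Hence
$$|K(x,t)|\lesssim\frac N{Y^{1/2}}\sum_{b\in\Z}e^{-\pi(N/Y)^2(qx-b)^2}\lesssim\frac N{Y^{1/2}}\Big(1+\frac{N\|qx\|}Y\Big)^{-1/2}.\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} A. Barron, \emph{An $L^4$ maximal estimate for quadratic Weyl sums}, Int. Math. Res. Not. IMRN (2022), no. 22, 17305--17332.

\bibitem{Bo} J. Bourgain, \emph{On $\Lambda(p)$-subsets of squares}, Israel J. Math. 67 (1989), 291--311.

\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Restrictions of the Laplace--Beltrami eigenfunctions to submanifolds}, Duke Math. J. 138 (2007), 445--486.

\bibitem{D1} C. Demeter, \emph{On restriction of exponential sums to hypersurfaces with zero curvature}, Math. Ann. 385 (2023); arXiv:2110.11224.

\bibitem{D2} C. Demeter, \emph{Level set estimates for the periodic Schr\"odinger maximal function on $\mathbb T^1$}, arXiv:2402.01099.

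\bibitem{D3} C. Demeter, \emph{Dimension one is exceptional for the periodic Schr\"odinger maximal function}, arXiv:2612.31254.

\bibitem{DL} C. Demeter and B. Langowski, \emph{Restriction of exponential sums to hypersurfaces}, arXiv:2104.11367.

\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's method of exponential sums}, Cambridge University Press, 1991.

\bibitem{HJWW} B. H. Haak, P. Jaming, M. Wang and Y. Wang, \emph{Curved Ingham inequalities for dispersive trigonometric sums}, arXiv:2603.15193.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. 40 (1991), 33--69.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) 8 (1974), 73--82.

\bibitem{MoV} A. Moyua and L. Vega, \emph{Bounds for the maximal function associated to periodic solutions of one-dimensional dispersive equations}, Bull. London Math. Soc. 40 (2008), 117--128.

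\bibitem{T} D. Tataru, \emph{On the regularity of boundary traces for the wave equation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 26 (1998), 185--206.

\end{thebibliography}

\end{document}
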